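\documentclass[reqno]{amsart}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{A1}{\sc Assumption A1}
\newtheorem*{A2}{\sc Assumption A2}
\newtheorem*{A3}{\sc Assumption A3}
\newtheorem*{A4}{\sc Assumption A4}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand*{\R}{{\mathbb R}}
\newcommand*{\Z}{{\mathbb Z}}
\renewcommand*{\P}{{\mathbb P}}
\newcommand*{\E}{{\mathbb E}}
\newcommand*{\bP}{{\mathbf P}}
\newcommand*{\bE}{{\mathbf E}}
\newcommand*{\w}{\omega}
\newcommand*{\e}{\varepsilon}
\newcommand*{\kS}{{\mathfrak S}}
\newcommand*{\cD}{{\mathcal D}}
\newcommand*{\cF}{{\mathcal F}}
\newcommand*{\cL}{{\mathcal L}}
\newcommand*{\cM}{{\mathcal M}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

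\begin{document}

\title[A Short Proof of the Almost Sure Invariance Principle]{A Short Proof of the Almost Sure Invariance Principle for Continuous-Space Random Walk in Dynamic Random Environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Joseph and Rassoul-Agha that characterizes the quenched invariance principle for random walk on $\R^d$ in an environment that is independent in time and polynomially mixing in space. The proof rests on one convexity inequality and one covariance computation, and it lowers the required mixing exponent from $p>26$ to $p>0$.
\end{abstract}

\maketitle

\section{Introduction and main result}
\label{intro}

A random walk in random environment is a Markov chain whose transition probabilities are themselves drawn at random. If they are redrawn independently at every time step, then averaging over them leaves an ordinary random walk, to which Donsker's theorem applies. \citet{JR} determined when Donsker's theorem also holds in almost every fixed environment, for walks on $\R^d$ with polynomial spatial mixing. This note gives an elementary proof of their theorem. We begin with the model.

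Let $\cM_1(\R^d)$ be the set of probability measures on $\R^d$, with the Borel $\sigma$-algebra of the weak topology. An {\sl environment} is a family $\w=(\w_{n,x})_{n\in\Z,x\in\R^d}$ of elements of $\cM_1(\R^d)$. Its law $\P$ is assumed throughout to be invariant under shifts of $(n,x)$. We call $\w_{n,\cdot}$ the $n$-th {\sl level} and write $\kS_n$ for the $\sigma$-algebra of this level. As usual, so that the walk is well defined, the map $(\w,x)\mapsto\w_{n,x}$ is understood to be $\kS_n\otimes\mathcal B(\R^d)$-measurable.

Under the {\sl quenched measure} $P_0^\w$ the walk starts at $X_0=0$ and, given $X_0,\dots,X_n$, its next step $\xi_{n+1}=X_{n+1}-X_n$ has law $\w_{n,X_n}$. The {\sl averaged measure} is $P_0=\int P_0^\w\,\P(d\w)$. The expectations under $\P$, $P_0^\w$ and $P_0$ are $\E$, $E_0^\w$ and $E_0$, while $\Var$ and $\Cov$ always refer to $\P$. The letter $C$ stands for a finite constant that depends only on $\P$ and may vary between occurrences.

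There are four assumptions.

\begin{A1}
The levels $\w_{n,\cdot}$, $n\in\Z$, are independent and identically distributed.
\end{A1}

Under A1 and $P_0$, the steps $\xi_n$ are i.i.d.\ with law $\mu=\E[\w_{0,0}]$; see \eqref{pair} below.

\begin{A2}
$\int|z|^2\,\mu(dz)<\infty$.
\end{A2}

Let $v$ and $\cD$ be the mean and the covariance matrix of $\mu$, and put $\sigma^2=\int|z-v|^2\,\mu(dz)$. For $\e>0$ and $t\ge0$ set
\[
B_\e(t)=\sqrt\e\,\big(X_{[t/\e]}-[t/\e]v\big),\qquad
\widetilde B_\e(t)=\sqrt\e\,\big(X_{[t/\e]}-E_0^\w[X_{[t/\e]}]\big).
\]
By Donsker's theorem, $B_\e$ converges in law under $P_0$, as $\e\to0$, to a Brownian motion $W$ with covariance matrix $\cD$. Path spaces carry the Skorokhod topology. The passage from $P_0$ to $P_0^\w$ uses spatial mixing and some randomness in the quenched steps.

\begin{A3}
There are $p>0$ and $C<\infty$ such that, for all $x\ne0$ and all measurable $A,B\subset\cM_1(\R^d)$,
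\[
\big|\P\{\w_{0,0}\in A,\,\w_{0,x}\in B\}-\P\{\w_{0,0}\in A\}\P\{\w_{0,x}\in B\}\big|
\le\frac{C}{|x|^p}\,\P\{\w_{0,0}\in A\}\P\{\w_{0,x}\in B\}.
\]
\end{A3}

\begin{A4}
With positive probability, $\w_{0,0}$ is not a point mass.
\end{A4}

For $p>26$, the following is the main theorem of \citet{JR}.

\begin{theorem}\label{main}
Let $\P$ be shift invariant and satisfy A1 and A3.
\begin{itemize}
\item[{\rm(a)}] Suppose A2 and A4 hold. Then for $\P$-a.e.\ $\w$ the laws of $B_\e$ and of $\widetilde B_\e$ under $P_0^\w$ both converge weakly, as $\e\to0$, to the law of a Brownian motion with covariance matrix $\cD$, and
\begin{equation}\label{mean}
\lim_{n\to\infty}n^{-1/2}\max_{k\le n}\big|E_0^\w[X_k]-kv\big|=0.
\end{equation}
\item[{\rm(b)}] Conversely, suppose that the convergence of $B_\e$ in {\rm(a)} holds for some vector $v$ and some matrix $\cD$, and that $\mu$ is not a point mass. Then A2 and A4 hold.
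\end{itemize}
\end{theorem}

\begin{remark}
The case left out of (b) is the deterministic motion $X_n=nv$, where A4 fails and $B_\e\equiv0$. \citet{JR} note this trivial exception before stating their theorem.
\end{remark}

Three lines of earlier work are relevant. The first is Fourier analysis. \citet{BMP04} used it on the lattice, and \citet{BMP09} extended it to continuous space for exponentially mixing environments that are small perturbations of a fixed kernel.

The second is the environment as seen from the particle, used by \citet{RS05} on the lattice and by \citet{JR} for Theorem \ref{main}. One constructs an ergodic invariant measure for this chain and appeals to a martingale approximation theorem built on \citet{MW} and \citet{DL}. That theorem needs a subdiffusive bound on the variance of $E_0^\w[X_n]$, which these authors reduce to the time two walks in a common environment spend near each other. \citet{JR} estimate this time through exit times from boxes, the multiscale recursion of \citet{RS09}, a comparison of excursions with those of a symmetric walk, and a renewal argument. The condition $p>26$ arises there.

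The third line compares quenched and averaged expectations of Lipschitz functionals. It is due to \citet[Lemma 4.1]{BS} and was developed, using martingale differences, by \citet{BZ}. \citet{JR} suggested that it should give another proof of their theorem, and pointed out that the same variance estimate would be needed.

We follow the third line, so no invariant measure or martingale approximation is required. The main saving is in the two-walk estimate. The difference $Y$ of the two walks is a martingale, and A4 and the triangle inequality make its steps uniformly nondegenerate. The estimate then follows from Taylor's formula for $\sqrt{1+|Y|^2}$. This is a smooth form of the classical Tanaka argument for local times. Discrete Tanaka formulas have already been applied to walks in a common environment by \citet{Par}, \citet{HDCC} and \citet[Appendix A]{DP}, in the study of fluctuations of the quenched density. The settings of \citet{Par} and \citet{DP} include continuous space, and assume exponential moments as well as irreducibility and continuity of the transition kernel of $Y$. The version below needs only A1, A2 and A4.

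Here is the form of the Bolthausen--Sznitman criterion that we use. We prove it in full from textbook facts on weak convergence, for which see \citet{Bil}. Let $\cL_n$ be the set of functions $F:(\R^d)^n\to\R$ that are $1$-Lipschitz in each of their $n$ arguments.

\begin{theorem}\label{criterion}
Assume A1 and A2. Suppose that for some $\eta<1$
\begin{equation}\label{bound}
\Var\big(E_0^\w[F(\xi_1,\dots,\xi_n)]\big)\le Cn^\eta\quad\text{for all $n\ge1$ and $F\in\cL_n$.}
\end{equation}
Then the conclusions of Theorem \ref{main}{\rm(a)} hold.
\end{theorem}

\begin{proof}
Take an integer $\ell>1/(1-\eta)$ and let $n_j=j^\ell$. Then $\sum_jn_j^{\eta-1}<\infty$ and $n_{j+1}/n_j\to1$. Let $W_j$ be the restriction of $B_{1/n_j}$ to $[0,1]$.

The Skorokhod metric $\rho$ on $D([0,1],\R^d)$ is separable and is dominated by the uniform distance. So if $G$ is bounded and $k$-Lipschitz for $\rho$, then $\sqrt{n_j}\,G(W_j)/k$, as a function of the steps, belongs to $\cL_{n_j}$. By \eqref{bound},
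\[
\E\sum_j\big|E_0^\w[G(W_j)]-E_0[G(W_j)]\big|^2\le Ck^2\sum_jn_j^{\eta-1}<\infty.
\]
With Donsker's theorem, this gives $E_0^\w[G(W_j)]\to E[G(W)]$ for $\P$-a.e.\ $\w$. Apply this to the countably many functions $G=\min\{1,k\rho(\cdot,O^c)\}$, where $k$ is a positive integer and $O$ is a finite union of sets from a countable base. The indicator of any open set is an increasing limit of such functions. By the portmanteau theorem, $W_j$ converges in law to $W$ under $P_0^\w$, for $\P$-a.e.\ $\w$.

Fix such an $\w$ and any $T>0$. Given $\e$, let $j$ be the least index with $a:=\e n_j\ge T$. Then $j\to\infty$ and $a\to T$ as $\e\to0$, and
\[
B_\e(t)=\sqrt a\,W_j(t/a),\qquad 0\le t\le T.
\]
By Skorokhod's representation theorem and the continuity of $W$, we can realize the $W_j$ so that they converge uniformly to $W$, almost surely. The right-hand side then converges uniformly on $[0,T]$ to $\sqrt T\,W(t/T)$, a Brownian motion with covariance matrix $\cD$. As $T$ is arbitrary, the claim about $B_\e$ follows.

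Finally, let $m_k=E_0^\w[X_k]-kv$. Then
\[
m_{k+1}-m_k=\int\Big[\int(z-v)\,\w_{k,x}(dz)\Big]P_0^\w\{X_k\in dx\}.
\]
The bracket is centered and depends only on level $k$, while the outer measure depends only on earlier levels. By A1, $(m_k)$ is a martingale under $\P$. Each coordinate of $z_1+\dots+z_n$ is in $\cL_n$, so Doob's inequality and \eqref{bound} give
\[
\E\Big[\max_{k\le n}|m_k|^2\Big]\le4\,\E\big[|m_n|^2\big]\le Cn^\eta.
\]
Hence $\sum_jn_j^{-1}\max_{k\le n_j}|m_k|^2<\infty$ almost surely. This implies \eqref{mean}, because the maximum is nondecreasing in $n$ and $n_{j+1}/n_j\to1$. By \eqref{mean}, $B_\e-\widetilde B_\e\to0$ uniformly on compact sets, so $\widetilde B_\e$ has the same limit as $B_\e$.
\end{proof}

Section \ref{two} contains the two-walk estimate. Section \ref{variance} deduces \eqref{bound} from it and completes the proof of Theorem \ref{main}.

\section{Separation of the two walks}
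\label{two}

Let $X$ and $\widetilde X$ be two walks that start at $0$ and move independently in the same environment, with steps $\xi_k$ and $\tilde\xi_k$. Their averaged law is $\bP=\int P_0^\w\otimes P_0^\w\,\P(d\w)$, with expectation $\bE$. Let $\cF_k$ be generated by the first $k$ steps of both walks, and define
\[
Y_k=\widetilde X_k-X_k,\qquad q_y=\E[\w_{0,0}\otimes\w_{0,y}],\quad y\in\R^d.
\]
Both marginals of $q_y$ equal $\mu$.

Given $\w$, the first $n$ pairs of steps have law $\prod_{k<n}\w_{k,x_k}(dz_{k+1})\,\w_{k,\tilde x_k}(d\tilde z_{k+1})$, where $x_k=z_1+\dots+z_k$ and $\tilde x_k=\tilde z_1+\dots+\tilde z_k$. The $k$-th factor involves only level $k$. Under A1 the factors can therefore be averaged separately, and shift invariance gives
\begin{equation}\label{pair}
\bP\big\{(\xi_{k+1},\tilde\xi_{k+1})\in\cdot\,\big|\,\cF_k\big\}=q_{Y_k}.
\end{equation}

Put $f(y)=\sqrt{1+|y|^2}$. The next bound shows that $Y$ spends little time near the origin.

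\begin{proposition}\label{occupation}
Under A1, A2 and A4, for all $n\ge1$,
\[
\sum_{k=0}^{n-1}\bE\big[f(Y_k)^{-3}\big]\le C\sqrt n.
\]
\end{proposition}

\begin{proof}
A product $\nu\otimes\nu$ is carried by the diagonal exactly when $\nu$ is a point mass. So A4 provides a $\delta>0$ with $q_0\{|\tilde z-z|\ge2\delta\}\ge2\delta$. Given $\w$, draw $Z$ and $Z'$ from $\w_{0,0}$ and $\widetilde Z$ from $\w_{0,y}$, all three independently. After averaging, $(Z,Z')$ has law $q_0$, while $(Z,\widetilde Z)$ and $(Z',\widetilde Z)$ both have law $q_y$. If $|Z-Z'|\ge2\delta$, then $|\widetilde Z-Z|\ge\delta$ or $|\widetilde Z-Z'|\ge\delta$. Therefore
\begin{equation}\label{elliptic}
q_y\{|\tilde z-z|\ge\delta\}\ge\delta\quad\text{for all }y\in\R^d.
\end{equation}

The Hessian of $f$ at $y$ is $f(y)^{-3}\big((1+|y|^2)I-yy^T\big)\ge f(y)^{-3}I$. Since $f$ is $1$-Lipschitz and at least $1$, we also have $f(y+tu)\le f(y)(1+t|u|)$ for $t\ge0$. Taylor's formula thus gives, for all $y,u\in\R^d$,
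\[
f(y+u)-f(y)-\nabla f(y)\cdot u
\ge f(y)^{-3}\int_0^1\frac{(1-t)|u|^2}{(1+t|u|)^3}\,dt
=f(y)^{-3}\,\frac{|u|^2}{2(1+|u|)}.
\]
Take $y=Y_k$ and $u=\tilde\xi_{k+1}-\xi_{k+1}$, and condition on $\cF_k$. By \eqref{pair}, $u$ has conditional mean zero. By \eqref{elliptic}, $|u|\ge\delta$ with conditional probability at least $\delta$. The last fraction increases with $|u|$, so with $c=\delta^3/(2+2\delta)$,
\[
\bE[f(Y_{k+1})\,|\,\cF_k]-f(Y_k)\ge c\,f(Y_k)^{-3}.
\]
Taking expectations and summing over $k$ yields
\[
c\sum_{k=0}^{n-1}\bE\big[f(Y_k)^{-3}\big]\le\bE[f(Y_n)]-1\le\bE|Y_n|\le2E_0|X_n-nv|\le2\sigma\sqrt n.\qedhere
\]
\end{proof}

\section{Bound on the variance of quenched expectations}
\label{variance}

We can now verify the hypothesis of Theorem \ref{criterion}.

\begin{proposition}\label{varprop}
Under A1--A4, the bound \eqref{bound} holds with $\eta=1-\min(p,3)/6$. In particular, it holds with $\eta=1/2$ when $p\ge3$.
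\end{proposition}

Mixing enters only through the following standard covariance inequality, in which $\|\cdot\|$ is the norm of $L^2(\mu)$.

\begin{lemma}\label{cov}
Assume A3. If $h,\tilde h\in L^2(\mu)$ have mean zero, then for all $y\in\R^d$
\[
\Big|\int h(z)\tilde h(\tilde z)\,q_y(dz,d\tilde z)\Big|\le Cf(y)^{-p}\,\|h\|\,\|\tilde h\|.
\]
\end{lemma}

\begin{proof}
For $|y|\le1$ use the Cauchy--Schwarz inequality. Let $|y|>1$, so that $f(y)\le\sqrt2\,|y|$. The integral equals $\Cov(U,V)$, where $U=\int h\,d\w_{0,0}$ and $V=\int\tilde h\,d\w_{0,y}$. By Jensen's inequality, the $L^2(\P)$-norms of $U$ and $V$ are at most $\|h\|$ and $\|\tilde h\|$. It remains to note that
\[
|\Cov(U,V)|\le C|y|^{-p}\,\E|U|\,\E|V|
\]
for any square-integrable functions $U$ of $\w_{0,0}$ and $V$ of $\w_{0,y}$. For simple functions this follows by summing A3 over their level sets, and in general by approximation in $L^2(\P)$.
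\end{proof}

\begin{proof}[Proof of Proposition \ref{varprop}]
Fix $F\in\cL_n$. For $0\le k\le n$ let
\[
F_k(z_1,\dots,z_k)=\int F(z_1,\dots,z_n)\,\mu(dz_{k+1})\cdots\mu(dz_n).
\]
Thus $F_n=F$ and $F_0=E_0[F(\xi_1,\dots,\xi_n)]$. For $k<n$ define the $\cF_k$-measurable random function
\[
h_k(z)=F_{k+1}(\xi_1,\dots,\xi_k,z)-F_k(\xi_1,\dots,\xi_k),
\]
and define $\tilde h_k$ in the same way from the steps of $\widetilde X$. These functions are $1$-Lipschitz and have mean zero under $\mu$. Hence $\|h_k\|\le\|h_k-h_k(v)\|\le\sigma$, and likewise $\|\tilde h_k\|\le\sigma$. By \eqref{pair}, both
\[
S=F(\xi_1,\dots,\xi_n)-F_0=\sum_{k=0}^{n-1}h_k(\xi_{k+1})
\]
and its counterpart $\widetilde S=\sum_{k=0}^{n-1}\tilde h_k(\tilde\xi_{k+1})$ are sums of square-integrable martingale differences for the same filtration $(\cF_k)$. So only the diagonal terms contribute to $\bE[S\widetilde S]$. Since the walks are independent and identically distributed given $\w$,
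\begin{align*}
\Var\big(E_0^\w[F(\xi_1,\dots,\xi_n)]\big)=\bE[S\widetilde S]
&=\sum_{k=0}^{n-1}\bE\Big[\int h_k(z)\tilde h_k(\tilde z)\,q_{Y_k}(dz,d\tilde z)\Big]\\
&\le C\sum_{k=0}^{n-1}\bE\big[f(Y_k)^{-p}\big],
\end{align*}
where the inequality is Lemma \ref{cov}. Let $s=\min(p,3)/3\in(0,1]$. Then $f^{-p}\le(f^{-3})^s$, and by Jensen's inequality and Proposition \ref{occupation} the last sum is at most
\[
n\Big(\frac1n\sum_{k=0}^{n-1}\bE\big[f(Y_k)^{-3}\big]\Big)^s\le Cn^{1-s/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (a) follows from Proposition \ref{varprop} and Theorem \ref{criterion}.

For (b), fix $\theta\in\R^d$. By hypothesis,
\begin{equation}\label{cf}
E_0^\w\big[e^{i\theta\cdot(X_n-nv)/\sqrt n}\big]\to e^{-\theta\cdot\cD\theta/2}\quad\text{for $\P$-a.e.\ }\w.
\end{equation}
Let $\varphi$ be the characteristic function of $\mu$. Averaging \eqref{cf} over $\w$ and taking squared moduli gives $|\varphi(\theta/\sqrt n)|^{2n}\to e^{-\theta\cdot\cD\theta}$. Consequently
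\[
\iint n\Big(1-\cos\frac{\theta\cdot(z-z')}{\sqrt n}\Big)\mu(dz)\mu(dz')
=n\big(1-|\varphi(\theta/\sqrt n)|^2\big)\to\theta\cdot\cD\theta,
\]
and Fatou's lemma gives
\[
\frac12\iint\big(\theta\cdot(z-z')\big)^2\,\mu(dz)\mu(dz')\le\theta\cdot\cD\theta.
\]
In particular the integral in $z$ is finite for some $z'$. As $\theta$ is arbitrary, A2 holds. The same inequality shows that $\cD\ne0$, because $\mu$ is not a point mass.

Suppose now that A4 fails. Then $q_0$ is carried by the diagonal, and \eqref{pair} shows by induction that $Y_n=0$ for all $n$, $\bP$-almost surely. So for $\P$-a.e.\ $\w$ each $X_n$ is deterministic under $P_0^\w$, and the left-hand side of \eqref{cf} has modulus one for every $\theta$. This forces $\cD=0$, a contradiction.
\end{proof}

\end{document}
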